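\documentclass[12pt]{amsart}
\usepackage{times,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\der}{\mathrm{der}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{qn}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Self-duality and the Tate conjecture]{On the self-duality of Galois representations and the Tate conjecture for the fourth power}
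\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{observability, self-duality, semisimplicity, Tate conjecture}
\subjclass{11G, 14F, 14L}

\begin{abstract}
Moonen proved that, in characteristic $0$, the algebraicity of Tate classes forces $\ell$-adic cohomology to be semisimple. Andr\'e related this to the observability of monodromy groups, which is a property of their characters.

We prove an unconditional statement about representations of every dimension, in any characteristic: for a set of primes $\ell$ of positive density, all irreducible representations of the connected monodromy group of a smooth projective variety $X$ are {\it self-dual} up to a Tate twist.

In characteristic $0$, we deduce that at such a prime the Tate conjecture for $X\times X$ implies semisimplicity for $X$. The Tate conjecture for $X^4$ at {\it one} such prime implies semisimplicity at {\it every} prime, and also semisimplicity modulo all large primes.
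\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a finitely generated field of characteristic $p\geq 0$, with absolute Galois group $G_K$, and $X$ is a smooth projective $K$-scheme of pure dimension $d\geq 1$. We write $\bar X$ for its base change to a separable closure. For a prime $\ell\neq p$, put
$$V^i_\ell=H^i(\bar X,\Q_\ell),\qquad V_\ell=\oplus_i\, V^i_\ell,$$
and let $H_\ell\subset GL(V_\ell)$ be the algebraic group generated by the image of $G_K$. As in \cite{M19}, a {\it Tate class} is an element of some $H^{2j}(\bar X,\Q_\ell(j))$ fixed by an open subgroup of $G_K$.\footnote{In \cite{A23}, classes and cycles are taken over $K$ itself. The two conventions agree once $K$ is so large that $H_\ell$ is connected.}

\begin{conj}[Tate; Grothendieck, Serre] $\,$

$T_\ell(X)$: the Tate classes are spanned by classes of cycles on $\bar X$.

$S_\ell(X)$: the representation $V_\ell$ is semisimple, that is, $H^0_\ell$ is reductive.
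\end{conj}

\begin{qn} For which powers of $X$, and at which primes, does one need $T$ in order to obtain $S$? \end{qn}

For $p=0$, Moonen \cite{M19} derived $S_\ell(X)$ from $T_\ell$ for all products of Galois conjugates of $X$. Andr\'e \cite[2.1, 2.4]{A23} then stated that $H_\ell$ is {\it observable} in $GL(V_\ell)$, and deduced that the powers of $X$ suffice. Both arguments use exponents which grow with the Betti numbers, and both conclude only at the prime $\ell$ where $T_\ell$ is assumed.

\medskip Observability means that the characters of $H_\ell$ which occur in tensor spaces on $V_\ell$ are stable under duality. We replace it by a much stronger property, which concerns all irreducible representations. The result is unconditional and holds in every characteristic (Theorem \ref{T2}):

\smallskip {\it For $\ell$ in a set $\Sigma(X)$ of positive lower density, every irreducible representation of $H^0_\ell$ is self-dual up to a Tate twist. For these $\ell$, the group $H_\ell$ is observable in every group containing it, and $S_\ell(X)$ holds if and only if the intersection pairing is non-degenerate on the Tate classes of middle degree on $X\times X$.}

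\smallskip For $p=0$ this gives some unconditional cases of $S_\ell$ (Corollary \ref{C1}), and an answer to the question in which the exponent does not depend on $X$ (Theorem \ref{T5}):

\smallskip {\it If $\ell\in\Sigma(X)$, then $T_\ell(X^2)$ implies $S_\ell(X)$, and $T_\ell(X^4)$ implies $S_{\ell'}(X)$ for every prime $\ell'$.}

\smallskip In particular, {\it the Tate conjecture for $X^4$ implies the semisimplicity conjecture for $X$}, both being taken at all primes. One may also start from a single arbitrary prime, at the cost of a larger variety (Corollary \ref{C2}). The last section adds a conclusion with finite coefficients (Theorem \ref{T6}):

\smallskip {\it If $\ell\in\Sigma(X)$, then $T_\ell(X^4)$ implies that $H^\ast(\bar X,\F_{\ell'})$ is semisimple for almost all $\ell'$.}

\medskip One point in \cite{A23} needs care. For $p=0$, the observability theorem is proved there by a reduction to $K=\Q$ which is not valid as it stands (Remark \ref{R1}). We do not use that reduction. We prove observability for $\ell\in\Sigma(X)$, for all $\ell$ if $K$ has no CM subfield, and for all $\ell$ after adjoining to $X$ its complex conjugate (Theorem \ref{T3}). We do not settle the remaining cases, nor the implication $T_\ell(X^2)\Rightarrow S_\ell(X)$ for $\ell\notin\Sigma(X)$, nor the implication $T\Rightarrow S$ for $p>0$.

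\medskip The idea of choosing $\ell$ so that complex conjugation lies in a decomposition group is due to Clozel \cite{C99}, who applied it to abelian varieties over finite fields; see also \cite{Mi19}. Patrikis and Taylor \cite{PT15} make a related use of complex conjugation to polarize the constituents of regular compatible systems. The role of the fourth power is suggested by Larsen's alternative \cite{Ka04}. The passage from one prime to all primes rests on Hui's theorems on the semisimple rank \cite{H13, H15}. For a different unconditional restriction on $H^0_\ell$, the absence of unipotent quotients, see \cite{IZ26}.

\section{Self-duality and observability}

Algebraic groups are linear and smooth over a field $F$, which has characteristic $0$ except in Lemma \ref{L4}. Representations are finite-dimensional and defined over $F$. A character {\it occurs} in a representation if it is a subrepresentation of it.

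A closed subgroup $H\subset G$ is {\it observable} if each of its representations embeds into a representation of $G$. We need the following part of the classical theory (\cite{Gr97}; see \cite[1.2, 1.3]{A23} when $F$ is not algebraically closed).

\begin{thm}[Bialynicki-Birula, Hochschild, Mostow, Grosshans]\label{T1}
Each of the following is equivalent to the observability of $H$ in $G$:

$1)$ the characters of $H$ occurring in representations of $G$ are stable under inversion,

$2)$ the variety $G/H$ is quasi-affine.
\end{thm}

\begin{defn} A {\it weighted group} is an algebraic group $H$ together with a central cocharacter $w$ and a character $\nu$ such that $\langle\nu,w\rangle=2$. A representation has {\it weight} $i$ if $w(z)$ acts on it by $z^i$. We call $H$ {\it self-dual} if
$$A\cong A^\vee\otimes\nu^i$$
for every $i$ and every irreducible representation $A$ of $H^0$ of weight $i$. \end{defn}

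\begin{exs}\label{E1} $i)$ If $H^0$, modulo its unipotent radical, is generated by $w(\Gm)$ and a semisimple group whose Weyl group contains $-1$, then $H$ is self-dual.

\smallskip $ii)$ Let $E$ be a quadratic \'etale $F$-algebra and $H=\operatorname{Res}_{E/F}\Gm$, with $w$ the inclusion of $\Gm$ and $\nu$ the norm. Then $H$ is self-dual if and only if $E$ is a field. \end{exs}

Observability only requires the one-dimensional case of self-duality.

\begin{lemma}\label{L1} Let $H$ be a weighted group whose characters of weight $0$ have finite order; this holds if $H$ is self-dual. Then $H$ is observable in every algebraic group $G$ containing it. \end{lemma}

\begin{proof} If $H$ is self-dual, the square of a character of weight $0$ is trivial on $H^0$. This gives the first assertion.

Decompose a faithful representation of $G$ according to weights, $U=\oplus\, U_i$. This decomposition is $H$-stable, and $U_i\neq 0$ for some $i\neq 0$. The character $\delta=\det U_i$ has non-zero weight. It occurs in an exterior power of $U$, and its inverse occurs in an exterior power of $U^\vee$.

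Any character $\chi$ of $H$ satisfies a relation $\chi^a=\delta^m$ with $a\geq 1$ and $m\in\Z$. If $\chi$ occurs in a representation of $G$, then so does $\chi^{-1}=\chi^{a-1}\delta^{-m}$. Now apply Theorem \ref{T1}. \end{proof}

With the full property, semisimplicity can be read off from endomorphisms.

\begin{lemma}\label{L2} Let $H$ be self-dual, and let $M$ be a representation of $H^0$ of weight $i$ such that $M\cong M^\vee\otimes\nu^i$. Then the socle and the cosocle of $M$ are isomorphic, and the following are equivalent:

$a)$ $M$ is semisimple,

$b)$ the algebra $\End_{H^0}(M)$ is semisimple,

$c)$ the form $\tr(fg)$ is non-degenerate on this algebra.

\noindent These conditions hold if $M$ has no repeated composition factor. \end{lemma}

\begin{proof} The cosocle of $M$ is dual to the socle of $M^\vee\cong M\otimes\nu^{-i}$. It is therefore isomorphic to $\soc(M)^\vee\otimes\nu^i\cong\soc(M)$.

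The implication $a)\Rightarrow b)$ is clear. In characteristic $0$, the kernel of the trace form is the radical of the algebra, whence $b)\Leftrightarrow c)$.

Suppose that $M$ is not semisimple. Then the kernel $J$ of the map from $M$ to its cosocle contains an irreducible subrepresentation $A$. By the first assertion, $A$ is also a quotient of $M/J$, so it is a repeated composition factor. Let $f\neq 0$ be the composite $M\to M/J\to A\subset M$. Every $g\in\End_{H^0}(M)$ preserves $J$, and $f$ maps $M$ into $J$ and kills $J$. Thus $fgf=0$ for all $g$, so that $f$ lies in the radical and $b)$ fails. \end{proof}

The next lemma accounts for the exponent $4$.

\begin{lemma}\label{L3} Let $H\subset G\subset GL(V)$ be connected reductive groups. If every $H$-invariant element of $\End(\End V)$ is $G$-invariant, then $H^\der=G^\der$. \end{lemma}

\begin{proof} Let $\mathfrak h\subset\mathfrak g\subset\End V$ be the Lie algebras. An $H$-stable subspace of $\mathfrak g$ is the image of an $H$-equivariant projector of $\End V$. This projector commutes with $G$, so the subspace is an ideal of $\mathfrak g$.

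Write $\mathfrak g=\mathfrak h\oplus\mathfrak a$ with $\mathfrak a$ stable under $H$. Both summands are ideals, hence $[\mathfrak h,\mathfrak a]=0$. Every line in $\mathfrak a$ is then $H$-stable, hence is an ideal, hence is central in the reductive Lie algebra $\mathfrak g$. It follows that $[\mathfrak g,\mathfrak g]=[\mathfrak h,\mathfrak h]$. \end{proof}

For any algebraic group $H$, let $s(H)$ be the dimension of a maximal torus of $(H^0)^\der$. This number does not increase on passing to a subgroup or a quotient, and it is unchanged on dividing by a unipotent normal subgroup.

\begin{lemma}\label{L4} Let $G$ be connected and reductive over an algebraically closed field of any characteristic, and let $H$ be a closed subgroup.

$1)$ If $s(H)=s(G)$, then $H$ lies in no proper parabolic subgroup of $G$.

$2)$ If $H$ lies in no proper parabolic subgroup of $G$, then it has no non-trivial closed normal unipotent subgroup. \end{lemma}

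\begin{proof} A proper parabolic subgroup $P$ satisfies $s(P)<s(G)$, which gives $1)$. Assertion $2)$ is the theorem of Borel and Tits \cite{BT71}, \cite[30.3, 30.4]{Hum}: the normalizer of a non-trivial closed unipotent subgroup of $G$, connected or not, lies in a proper parabolic subgroup. \end{proof}

\section{Self-duality and the Tate conjecture}

\subsection{Self-duality of Galois representations.} We return to $X/K$, with $p$ arbitrary. By a theorem of Serre \cite[6.14]{LP92}, there is a finite separable extension $K'/K$ such that the image of $G_{K'}$ is Zariski dense in $H^0_\ell$ for all $\ell\neq p$. Extend $X_{K'}$ to a smooth projective scheme over a normal integral scheme $S$, of finite type over $\Z$, with function field $K'$.

A point $x$ of $S$ with values in a finite field $\F_q$ defines, for $\ell\nmid q$, a geometric Frobenius element $F_x\in H^0_\ell(\Q_\ell)$, up to conjugacy. These elements are Zariski dense, by Chebotarev's theorem. By Deligne \cite{D74}, the characteristic polynomial of $F_x$ on $V^i_\ell$ has integer coefficients and is independent of $\ell$, and its complex roots have absolute value $q^{i/2}$.

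\smallskip The group $H_\ell$ is weighted in the following way. The character $\nu$ is the action on $\Q_\ell(-1)$, which an ample class embeds in $V^2_\ell$. The cocharacter $w$ acts on $V^i_\ell$ by $z^i$. To see that $w$ takes values in $H_\ell$, note that any multiplicative relation $\prod\alpha^{n_\alpha}=1$ among eigenvalues of $F_x$ gives $\sum n_\alpha i_\alpha=0$, where $i_\alpha$ is the degree in which $\alpha$ appears. Hence $w(\Gm)$ lies in the algebraic group generated by the semisimple part of $F_x$. Poincar\'e duality and the hard Lefschetz theorem \cite{D80} give
\begin{equation}\label{pol} V^i_\ell\cong (V^i_\ell)^\vee\otimes\nu^i. \end{equation}

Let $\Sigma(X)$ be {\it the set of primes $\ell\neq p$ for which $H_\ell$ is self-dual}.

\smallskip Now fix $x\in S(\F_q)$ such that the number of distinct eigenvalues of $F_x$ on the total cohomology is as large as possible. These eigenvalues generate a finite Galois extension $L/\Q$. Every complex conjugation sends an eigenvalue $\alpha$ of degree $i$ to $q^i/\alpha$. So all complex conjugations induce the same element $c\in\Gal(L/\Q)$, which is therefore central.

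\begin{thm}\label{T2} The set $\Sigma(X)$ contains every prime $\ell\nmid q$ whose decomposition groups in $\Gal(L/\Q)$ contain $c$. In particular, it contains a set of density $1/[L:\Q]$. For every $\ell\in\Sigma(X)$:

\smallskip $1)$ $H_\ell$ is observable in every algebraic group containing it,

\smallskip $2)$ the socle and the cosocle of $V^i_\ell$ under $H^0_\ell$ are isomorphic,

\smallskip $3)$ $S_\ell(X)$ holds if and only if the algebra $\End_{H^0_\ell}(V_\ell)$ is semisimple, if and only if the intersection pairing is non-degenerate on the Tate classes in $H^{2d}(\bar X\times\bar X,\Q_\ell(d))$. \end{thm}

\begin{proof} Let $\ell$ be as in the first sentence, and put $H=H^0_\ell$.

\smallskip $a)$ ({\it Frobenius separates the weights}). Let $t\in H(\Q_\ell)$ be the semisimple part of $F_x$. Since $H$ is connected, $t$ is a central element of the identity component of its centralizer. A maximal $\Q_\ell$-torus $T$ of that group is a maximal torus of $H$ containing $t$. Let $\Omega^i\subset X^\ast(T_{\bar\Q_\ell})$ be the set of weights of $T$ on $V^i_\ell$, and let $\Omega=\cup\,\Omega^i$.

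An element of $H$ has at most $|\Omega|$ distinct eigenvalues on $V_\ell$, with equality on a non-empty open subset. This subset contains a Frobenius element. By the choice of $x$, it contains $F_x$. Thus $\lambda\mapsto\lambda(t)$ is injective on $\Omega$.

\smallskip $b)$ ({\it Clozel's argument}). Embed $L$ in $\bar\Q_\ell$. By hypothesis, some $\sigma\in\Gal(\bar\Q_\ell/\Q_\ell)$ induces $c$ on $L$. Let $\lambda\in\Omega^i$, and write characters of $T$ additively. Then $\sigma\lambda\in\Omega^i$, because $V^i_\ell$ is defined over $\Q_\ell$, and $i\nu-\lambda\in\Omega^i$, by \eqref{pol}. Since $t$ is $\Q_\ell$-rational,
$$(\sigma\lambda)(t)=\sigma(\lambda(t))=q^i/\lambda(t)=(i\nu-\lambda)(t).$$
By $a)$, we get $\sigma\lambda=i\nu-\lambda$. As $V_\ell$ is faithful, $\Omega$ generates the character group of $T$. Therefore
\begin{equation}\label{inv} \sigma\lambda=\langle\lambda,w\rangle\,\nu-\lambda\qquad\text{for all }\lambda\in X^\ast(T_{\bar\Q_\ell}). \end{equation}

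\smallskip $c)$ ({\it Conclusion}). Let $A$ be an irreducible representation of $H$ over $\Q_\ell$, of weight $i$. Its multiset of $T$-weights is stable under $\sigma$. By \eqref{inv}, the representations $A$ and $A^\vee\otimes\nu^i$ have the same trace on $T$. They then have the same trace on $H$, since the semisimple part of every element is geometrically conjugate into $T$. Being irreducible, they are isomorphic. Thus $\ell\in\Sigma(X)$. The density statement follows from Chebotarev's theorem, because $c$ is central.

Assertions $1)$ and $2)$ follow from Lemmas \ref{L1} and \ref{L2}. For $3)$, the K\"unneth formula and Poincar\'e duality identify the Tate classes in question with
$$\End_{H^0_\ell}(V_\ell)=\prod_i\End_{H^0_\ell}(V^i_\ell).$$
Up to the transposition of correspondences, which permutes the Tate classes, the intersection pairing becomes $\sum_i(-1)^i\tr(f_ig_i)$. Lemma \ref{L2} applies to each $V^i_\ell$, by \eqref{pol}. \end{proof}

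\begin{rems} $i)$ One cannot expect $\Sigma(X)$ to have density $1$ in general. For an elliptic curve over a number field with complex multiplication by a field $E$, it is the set of primes which do not split in $E$ (Example \ref{E1} $ii)$).

\smallskip $ii)$ Over a finite field, the criterion in $3)$ is classical and holds for all $\ell\neq p$; see \cite[8.6]{Mi86} and \cite{K04}. The theorem extends it to characteristic $0$, for $\ell\in\Sigma(X)$. \end{rems}

\begin{cor}\label{C1} Let $p=0$ and $i\leq d$. If all Hodge numbers of the primitive cohomology of $X$ in degree $i$ are at most $1$, then the primitive part of $V^i_\ell$ is semisimple for every $\ell\in\Sigma(X)$. \end{cor}

\begin{proof} The primitive part $M$ satisfies $M\cong M^\vee\otimes\nu^i$. Specialize $X$ to a number field. By \cite{F88}, the representation $M$ is then Hodge--Tate above $\ell$, with distinct Hodge--Tate weights. So it has no repeated composition factor under $H^0_\ell$, and Lemma \ref{L2} applies. \end{proof}

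This covers, for instance, $H^3$ of any Calabi--Yau threefold with $b_1=0$ and $h^{2,1}\leq 1$.

\subsection{Observability at other primes.} From now on, $p=0$. Let $K_0$ be the largest subfield of $K$ which is a CM or totally real number field, and let $c_0$ be its complex conjugation. We say that $\ell$ is {\it non-split for $K$} if $c_0$ fixes every place of $K_0$ above $\ell$. All primes are non-split if $K$ has no CM subfield, for instance if $K$ embeds in $\R$.

The following is the one-dimensional case of Theorem \ref{T2}, for another set of primes. The proof is a variant of Moonen's argument over $\Q$.

\begin{thm}\label{T3} If $\ell$ is non-split for $K$, every character of $H_\ell$ restricts on $H^0_\ell$ to an integral power of $\nu$. Consequently, $H_\ell$ is observable in every algebraic group containing it. \end{thm}

\begin{proof} Let $k$ be the algebraic closure of $\Q$ in $K$. Spread $X$ out over a smooth geometrically connected $k$-variety $B$ with function field $K$. Let $\chi$ be a character of $H_\ell$, of weight $i$, viewed as a character of $\pi_1(B)$. It is a subquotient of a sum of tensor spaces on $V_\ell$. Hence its restriction to a closed point of $B$ is Hodge--Tate above $\ell$ \cite{F88}.

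The kernel of $\pi_1(B)^{ab}\to G_k^{ab}$ is finite \cite[Theorem 1]{KL81}. So for some $m\geq 1$, the power $\chi^m$ comes from a character $\psi:G_k\to\Q_\ell^\times$, which is again Hodge--Tate. By the theorems of Tate and Serre \cite[Ch. II, III]{S68}, $\psi$ is attached to an algebraic Hecke character, of weight $mi$. Let $n_\tau$, for $\tau:k\to\bar\Q_\ell$, be its Hodge--Tate weights, normalized so that $\nu$ has Hodge--Tate weight $1$. They form the infinity type of the Hecke character. Hence $n_\tau$ depends only on $\tau_0=\tau|_{K_0}$, and
$$n_{\tau_0}+n_{\tau_0c_0}=mi.$$
Since $\psi$ takes values in $\Q_\ell^\times$, the number $n_\tau$ also depends only on the place of $k$ defined by $\tau$. As $\ell$ is non-split, it follows that $n_\tau=mi/2$ for all $\tau$.

The Hodge--Tate weights of $\chi$ at a closed point are thus equal to $i/2$, so $i$ is even. The character $\psi\nu^{-mi/2}$ has trivial infinity type, hence finite order. Therefore $\chi=\nu^{i/2}$ on $H^0_\ell$. The last assertion follows from Lemma \ref{L1}. \end{proof}

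For arbitrary $K$, choose an embedding in $\C$. After a finitely generated extension, which does not change $H^0_\ell$, we may assume that $K$ is stable under complex conjugation. Let $X^c$ be the conjugate of $X$. Then $X\sqcup X^c$ has a model over $K\cap\R$, and Theorem \ref{T3} applies to this model {\it for every $\ell$}.

\begin{rem}\label{R1} In \cite[2.1]{A23}, the observability of $H_\ell$ in $GL(V_\ell)$ is asserted for all $K$ and $\ell$. For $p=0$, step $a)$ of the proof deduces it from the observability of the monodromy group of the representation induced to $G_\Q$. This amounts to projecting a subgroup of a product onto one factor, and such a projection need not preserve observability. Here is an example coming from geometry.

Take $K=\Q(\sqrt{-1})$, a prime $\ell\equiv 1\bmod 4$, the elliptic curve $E:y^2=x^3-25x$, and the point $P=(-4,6)$, which has infinite order. Then $V_\ell E=\chi\oplus\chi'$, where $\chi$ and $\chi'$ are multiplicatively independent and their product is the cyclotomic character. The Kummer map $E(K)\otimes\Q_\ell\to H^1(K,V_\ell E)$ is injective, and it is linear over $\End(E)\otimes\Q_\ell$. Hence $P$ has a non-zero component in $H^1(K,\chi)$. Let $W$ be the corresponding extension of $\Q_\ell$ by $\chi$; it is a quotient of the realization of the $1$-motive defined by $P$. Put
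$$U=\mathfrak{sl}(W)\oplus\Q_\ell(1).$$
The monodromy group of $U$ is the product of a Borel subgroup of $PGL(W)$ with $\Gm$. By Theorem \ref{T1}, it is not observable in $PGL(W)\times\Gm$, hence not in $GL(U)$. Yet steps $b)$ and $c)$ of {\it loc. cit.} apply to the representation induced from $U$ to $G_\Q$, and show that its monodromy group is observable.

Since $U$ is not pure, this refutes the reduction step but not the statement for smooth projective $X$, which would follow from $S_\ell(X)$. We do not know a proof of that statement for every prime which is neither non-split nor in $\Sigma(X)$. The case $p>0$ of \cite[2.1]{A23} has a second proof there, which is not affected. \end{rem}

\subsection{A refinement of the theorems of Moonen and Andr\'e.} Embed $\bar K$ in $\C$. Let $G\subset GL(H^\ast(X(\C),\Q))$ be the identity component of the motivic Galois group of $\bar X$ \cite[\S 4]{A96}. It is a reductive group over $\Q$, and it fixes the algebraic classes on all powers of $\bar X$. In particular it respects the K\"unneth formula, Poincar\'e duality and \eqref{pol}. Moreover $H^0_\ell\subset G_{\Q_\ell}$ for every $\ell$.

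We begin with an unconditional statement which moves from one prime to the others.

\begin{thm}\label{T4} If $s(H_\ell)=s(G)$ for one prime $\ell$, then $s(H_{\ell'})=s(G)$ and $S_{\ell'}(X)$ hold for every prime $\ell'$. \end{thm}

\begin{proof} Spread $X$ out over a variety $B$ as in the proof of Theorem \ref{T3}. For a closed point $y\in B$, let $H_{\ell',y}\subset H_{\ell'}$ be the monodromy group of the fibre at $y$, which is defined over a number field. By Serre's form of Hilbert irreducibility \cite[10.6]{S97}, we can choose $y$ so that $H_{\ell,y}=H_\ell$ for the given prime $\ell$.

Hui's theorem \cite[3.19]{H13} states that, in a compatible system of semisimple $\ell'$-adic representations of the Galois group of a number field, the semisimple rank of the monodromy group is independent of $\ell'$. Semisimplification divides the monodromy group by a unipotent normal subgroup, so it does not change $s$. Therefore, for every $\ell'$,
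\begin{equation}\label{rk} s(G)\geq s(H_{\ell'})\geq s(H_{\ell',y})=s(H_{\ell,y})=s(G). \end{equation}
By Lemma \ref{L4}, applied over $\bar\Q_{\ell'}$, the unipotent radical of $H^0_{\ell'}$ is trivial. \end{proof}

Let $b$ be the largest Betti number of $X$.

\begin{thm}\label{T5} Assume that $K$ has characteristic $0$.

\smallskip $1)$ If $\ell\in\Sigma(X)$, then $T_\ell(X^2)$ implies $S_\ell(X)$.

\smallskip $2)$ Suppose that some prime $\ell$ satisfies one of the following:

\quad $a)$ $\ell\in\Sigma(X)$, and $T_\ell(X^4)$ holds,

\quad $b)$ $S_\ell(X)$ and $T_\ell(X^4)$ hold,

\quad $c)$ $\ell$ is non-split for $K$, and $T_\ell(X^N)$ holds for $N=\max(4,\lfloor b/2\rfloor)$.

\noindent Then $(H^0_\ell)^\der=G^\der_{\Q_\ell}$, and $S_{\ell'}(X)$ holds for every prime $\ell'$. \end{thm}

\begin{proof} If $T_\ell(X^n)$ holds, then $G$ fixes the Tate classes on $X^n$. By pull-back, it also fixes those on $X^m$ for $m\leq n$. We use nothing else about $T_\ell$.

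\smallskip $1)$ The elements of $\End_{H^0_\ell}(V_\ell)$ are Tate classes on $X^2$. So this algebra equals $\End_G(V_\ell)$, which is semisimple because $G$ is reductive. Now apply Theorem \ref{T2} $3)$.

\smallskip $2)$ We first check that $S_\ell(X)$ holds in each case. In case $a)$, this is the argument just given.

In case $c)$ we use Moonen's determinant argument. Let $W\subset V^i_\ell$ be $H_\ell$-stable, of dimension $e$. We claim that $W$ is $G$-stable. Replacing $W$ by its orthogonal for \eqref{pol}, we may assume that $e\leq b/2$. By Theorem \ref{T3}, the group $H^0_\ell$ acts on $\bigwedge^eW$ by some $\nu^j$. The line
$$\textstyle(\bigwedge^eW)(j)\subset (V^i_\ell)^{\otimes e}(j)\subset H^\ast(\bar X^e,\Q_\ell(j))$$
therefore consists of Tate classes, and is fixed by $G$. By the Pl\"ucker embedding, $W$ is $G$-stable. It is then the image of a $G$-equivariant projector. Averaging this projector over $H_\ell/H^0_\ell$ gives an $H_\ell$-stable complement of $W$.

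Thus $H^0_\ell$ is reductive in all three cases. Its invariants in
$$\End(\End V_\ell)\cong H^\ast(\bar X^4,\Q_\ell(2d))$$
are Tate classes, so they are fixed by $G$. Lemma \ref{L3} gives $(H^0_\ell)^\der=G^\der_{\Q_\ell}$, and Theorem \ref{T4} gives the rest. \end{proof}

\begin{cor}\label{C2} In characteristic $0$, each of the following implies $S_{\ell'}(X)$ for every prime $\ell'$:

\smallskip $1)$ $T_\ell(X^4)$ holds for all $\ell$ in a set of density $1$,

\smallskip $2)$ $T_\ell((X\times X^c)^N)$ holds for one arbitrary prime $\ell$, where $N=\max(4,b)$.

\smallskip\noindent In particular, the Tate conjecture for all varieties at a single prime implies the semisimplicity conjecture at all primes. \end{cor}

\begin{proof} A set of density $1$ meets $\Sigma(X)$, whence $1)$. For $2)$, apply case $c)$ of the theorem to the model of $Y=X\sqcup X^c$ over $K\cap\R$. Its largest Betti number is $2b$. The scheme $Y^N$ is a disjoint union of products $X^a\times(X^c)^{N-a}$. Each of these is a factor of $(X\times X^c)^N$, and hence satisfies $T_\ell$. \end{proof}

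\begin{rems} $i)$ In Theorem \ref{T5} it is enough that the relevant Tate classes be combinations of motivated classes. In $1)$, $2a)$ and $2b)$, only classes of middle degree are needed.

\smallskip $ii)$ The inputs used here do not allow one to lower the exponent $4$ in Corollary \ref{C2} $1)$. In $GSp_{56}$, consider $H=\Gm\cdot E_7$. Under the maximal rank subgroup $SL_8/\pm1$ of $E_7$, the standard representation is the sum of two non-isomorphic irreducible Lagrangians. Let $H'$ be generated by $\Gm$, by $SL_8/\pm1$, and by the unipotent radical of the stabilizer in $Sp_{56}$ of one of these Lagrangians. Then $H$ is self-dual, while $H'$ is observable but not reductive. The two groups share a maximal torus, and $s(H)=s(H')$. In the tensor powers of exponent at most $3$, twisted by powers of the multiplier, both have the same invariants as $GSp_{56}$. So our arguments cannot exclude the group $H'$ at one prime and $H$ at all others. Of course, no variety is expected to behave in this way. \end{rems}

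\section{A remark on finite coefficients}

In positive characteristic, the passage from $\Q_\ell$-coefficients to $\F_\ell$-coefficients in the conjectures of Grothendieck, Serre and Tate is studied in \cite{CHT17}. In characteristic $0$, the argument of Theorem \ref{T4} has the following analogue.

\begin{thm}\label{T6} Assume that $s(H_{\ell_0})=s(G)$ for one prime $\ell_0$; this holds under each of the hypotheses of Theorem \ref{T5} $2)$. Then $H^\ast(\bar X,\F_\ell)$ is a semisimple $G_K$-module for all but finitely many $\ell$. \end{thm}

\begin{proof} $a)$ ({\it Reductions}). If $\ell\nmid[K':K]$, a module over $\F_\ell$ which is semisimple under $G_{K'}$ is semisimple under $G_K$. We may therefore assume that all the $H_\ell$ are connected, and that the components of $X$ are geometrically connected. Choose a closed point $y$ for which \eqref{rk} holds.

Fix a component $X_0$ and a degree $i$. Let $\Lambda$ be $H^i(X_0(\C),\Z)$ modulo torsion, and let $n$ be its rank. For large $\ell$ we have $H^i(\bar X_0,\F_\ell)=\Lambda/\ell\Lambda$. Let $G'$ be the image of $G$ in $GL(\Lambda_\Q)$, and put $r=s(G')$. By \eqref{rk}, the derived group of $H^0_{\ell,y}$ contains a maximal torus of $G^\der_{\Q_\ell}$. So the image of $H_{\ell,y}$ in $G'_{\Q_\ell}$ also has $s=r$.

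Being reductive, $G'$ is the stabilizer of an element $\xi$ of a finite sum of spaces $\Lambda^{\otimes a}\otimes(\Lambda^\vee)^{\otimes a'}$ \cite[3.1]{D82}, say with $a+a'\leq m$. Let $\sG_\ell$ be the stabilizer of $\xi$ in $GL(\Lambda\otimes\bar\F_\ell)$. By spreading out, for large $\ell$ this group is connected and reductive, with $s(\sG_\ell)=r$. It contains the image $\Gamma$ of $G_K$. Let $\Gamma_y\subset\Gamma$ be the image of the Galois group of the residue field of $y$.

\smallskip $b)$ ({\it Nori's group}). Let $\ell>n$. An element $u\in GL(\Lambda/\ell\Lambda)$ of $\ell$-power order is unipotent, and satisfies $u^\ell=1$. It defines a one-parameter group
$$u^t=\sum_{j<n}\binom tj(u-1)^j\qquad(t\in\bar\F_\ell).$$
Let $N$ be the connected algebraic group generated by these one-parameter groups, for $u\in\Gamma_y$. It preserves every subspace of $\Lambda\otimes\bar\F_\ell$ which is stable under $\Gamma_y$.

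In particular, $N$ acts on the semisimplification of the $\Gamma_y$-module $\Lambda/\ell\Lambda$. Its image there contains the group $N^{ss}$ built in the same way from the semisimplification, because elements of order $\ell$ lift to elements of $\ell$-power order. Hui's theorem \cite[Theorem A(i)]{H15} states that, for large $\ell$, the group $N^{ss}$ is semisimple and has the same formal character as the derived group of the connected monodromy group of the semisimplified $\ell$-adic representation. Its rank is therefore $r$, and $s(N)\geq r$.

If $u$ fixes $\xi$, then $u^t\xi-\xi$ is a polynomial in $t$ of degree at most $m(n-1)$ which vanishes on $\F_\ell$. For $\ell>mn$ it vanishes identically. Hence $N\subset\sG_\ell$, and $s(N)=s(\sG_\ell)$.

\smallskip $c)$ ({\it Conclusion}). A parabolic subgroup $P$ of $\sG_\ell$ is defined by a cocharacter, so it is the stabilizer in $\sG_\ell$ of a flag in $\Lambda\otimes\bar\F_\ell$. If $\Gamma\subset P$, then $N$ preserves this flag. Thus $N\subset P$, and $P=\sG_\ell$ by Lemma \ref{L4} $1)$. By Lemma \ref{L4} $2)$, the group $\Gamma$ has no non-trivial normal $\ell$-subgroup.

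Guralnick's theorem \cite[Theorem A]{Gu99} states that a representation of such a finite group in characteristic $\ell$ is semisimple if its dimension is at most $\ell-2$. This applies to $\Lambda/\ell\Lambda$ as soon as $\ell\geq n+2$. \end{proof}

\begin{thebibliography}{CHT17}

\bibitem[A96]{A96} Y. Andr\'e, {\it Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996), 5--49.

\bibitem[A23]{A23} Y. Andr\'e, {\it On the observability of Galois representations and the Tate conjecture}, arXiv:2303.06549.

\bibitem[BT71]{BT71} A. Borel, J. Tits, {\it \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

\bibitem[CHT17]{CHT17} A. Cadoret, C. Y. Hui, A. Tamagawa, {\it Geometric monodromy -- semisimplicity and maximality}, Ann. of Math. 186 (2017), 205--236.

\bibitem[C99]{C99} L. Clozel, {\it \'Equivalence num\'erique et \'equivalence cohomologique pour les vari\'et\'es ab\'eliennes sur les corps finis}, Ann. of Math. 150 (1999), 151--163.

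\bibitem[D74]{D74} P. Deligne, {\it La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem[D80]{D80} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[D82]{D82} P. Deligne, {\it Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[F88]{F88} G. Faltings, {\it $p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988), 255--299.

\bibitem[Gr97]{Gr97} F. Grosshans, {\it Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[Gu99]{Gu99} R. Guralnick, {\it Small representations are completely reducible}, J. Algebra 220 (1999), 531--541.

\bibitem[H13]{H13} C. Y. Hui, {\it Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. 20 (2013), 705--728.

\bibitem[H15]{H15} C. Y. Hui, {\it $\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. 151 (2015), 1215--1241.

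\bibitem[Hum]{Hum} J. Humphreys, {\it Linear algebraic groups}, Graduate Texts in Math. 21, Springer, 1975.

\bibitem[IZ26]{IZ26} K. Ito, H. Zou, {\it Semisimplicity, purity and Mumford--Tate conjecture for hyper-K\"ahler varieties}, arXiv:2610.07890.

\bibitem[K04]{K04} B. Kahn, {\it On the semi-simplicity of Galois actions}, Rend. Sem. Mat. Univ. Padova 112 (2004).

\bibitem[Ka04]{Ka04} N. Katz, {\it Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem[KL81]{KL81} N. Katz, S. Lang, {\it Finiteness theorems in geometric classfield theory}, Enseign. Math. 27 (1981), 285--319.

\bibitem[LP92]{LP92} M. Larsen, R. Pink, {\it On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

\bibitem[Mi86]{Mi86} J. Milne, {\it Values of zeta functions of varieties over finite fields}, Amer. J. Math. 108 (1986), 297--360.

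\bibitem[Mi19]{Mi19} J. Milne, {\it On the Tate and standard conjectures over finite fields}, arXiv:1907.04143.

\bibitem[M19]{M19} B. Moonen, {\it A remark on the Tate conjecture}, J. Algebraic Geom. 28 (2019), 599--603.

\bibitem[PT15]{PT15} S. Patrikis, R. Taylor, {\it Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. 151 (2015), 207--229.

\bibitem[S68]{S68} J.-P. Serre, {\it Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[S97]{S97} J.-P. Serre, {\it Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\end{thebibliography}

\end{document}
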